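# Beyond hybrid coding: a larger inner bound for correlated sources over a multiple access channel, and exact Gaussian distortions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We strengthen the hybrid coding theorem of Minero, Lim and Kim in two ways. First, we prove a single-letter inner bound that contains theirs and its common-part extension. It reaches zero distortion in an instance where source–channel separation and every finite-letter extension of hybrid coding fail. Second, we prove a matching converse for the theorem's Gaussian case, the Lapidoth–Tinguely problem. This gives the optimal symmetric distortion in closed form for all signal-to-noise ratios outside an explicit bounded interval. It also gives the exact minimum total power for all sufficiently small distortion pairs.

## 1. Previous results

A memoryless source $S=(S_1,S_2)$ is sent over a memoryless multiple access channel $p(y|x_1,x_2)$, with one channel use per source symbol. Encoder $j$ sees only $S_j^n$. The receiver must meet distortion $D_j$ under a measure $d_j(s_j,\hat s_j)$. The achievable set is closed and convex. Logarithms are binary, and alphabets are finite except in the Gaussian problem.

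Let $S_0$ be the Gács–Körner common part of the source. For $V=(V_0,V_1,V_2)$, write $V_A=(V_j)_{j\in A}$, with complements taken in $\{0,1,2\}$. Put
$$\mathcal A=\{\{1\},\{2\},\{1,2\},\{0,1,2\}\}.$$

**Theorem H** (Minero–Lim–Kim [1, Theorem 2]; common part added by Yu–Li–Chen [2, Theorem 1]). *Take a pmf $p(v_0|s_0)p(v_1|s_1,v_0)p(v_2|s_2,v_0)$ and functions $x_j(v_0,v_j,s_j)$, $\hat s_j(v,y)$ with $\mathbb E d_j\le D_j$. Then $(D_1,D_2)$ is achievable if*
$$I(V_A;S|V_{A^c})<I(V_A;Y|V_{A^c})\qquad(A\in\mathcal A).\tag{1}$$

The theorem of [1] is the case where $V_0$ is independent of $S$. Theorem H contains the Cover–El Gamal–Salehi, Berger–Tung and Wagner–Kelly–Altuğ bounds [2]. To my knowledge it is the best single-letter bound for the general problem.

For sources with nearly common components, inner codes of fixed length improve two special cases: lossless transmission (Padakandla [3]) and noiseless channels (Shirani–Pradhan [4]). Linear codes are known to help when the receiver wants a joint function of both sources [5–8].

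**The Gaussian problem.** Here
$$S\sim N(0,\Sigma),\qquad \Sigma=\begin{pmatrix}1&\rho\\ \rho&1\end{pmatrix},\qquad 0<\rho<1,$$
and $Y=X_1+X_2+Z$ with $Z\sim N(0,1)$. Distortion is squared error, and encoder $j$ has expected average power at most $P_j$. Let $D^*(P)$ be the least $D$ such that $(D,D)$ is achievable with $P_1=P_2=P$.

Lapidoth and Tinguely [9] proved that uncoded transmission is optimal for $P\le\rho/(1-\rho^2)$. Its distortion is
$$D_{\rm u}(P)=\frac{1+P(1-\rho^2)}{1+2P(1+\rho)}.$$
For larger $P$ they gave a hybrid scheme and the bound
$$D^*(P)\ge\sqrt{\frac{1-\rho^2}{1+2P(1+\rho)}}.$$
These agree asymptotically as $P\to\infty$. Further necessary conditions appear in [2, 10, 11]. To my knowledge, $D^*(P)$ was not known for any $P>\rho/(1-\rho^2)$.

## 2. New results

### A larger inner bound

**Theorem 1.** *Let $\mathbb F$ be a finite field. Take a pmf*
$$p(v_0|s_0)\,p(v_1,u_1|s_1,v_0)\,p(v_2,u_2|s_2,v_0),\qquad U_j\in\mathbb F,$$
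*and put $W=U_1+U_2$. Take functions $x_j(v_0,v_j,u_j,s_j)$ and $\hat s_j(v,w,y)$ with $\mathbb E d_j\le D_j$. For $\Delta\ge0$ put*
$$h_j=H(U_j|V_0,V_j,S_j),\qquad r=H(W|V,Y)+\Delta.$$
*Then $(D_1,D_2)$ is achievable if, for all $A\in\mathcal A$,*
$$I(V_A;S|V_{A^c})+\sum_{j\in A\setminus\{0\}}(r-h_j)^+<I(V_A;Y|V_{A^c})+\min\{\Delta,\,I(V_A;W|V_{A^c},Y)\}.\tag{2}$$

Constant $U_j$ and $\Delta=0$ give Theorem H. In general the receiver decodes the sum $W$ without having to decode $U_1$ or $U_2$.

To measure the gain, apply Theorem H to blocks of $\ell$ source symbols and $\ell$ channel uses, and allow equality in (1). Let $\mathcal H_\ell$ be the closure of the resulting set of per-letter distortion pairs.

**Theorem 2.** *There are two instances, with no common part and with separate measures $d_j(s_j,\hat s_j)$, in which Theorem 1 shows that $(0,0)$ is achievable although $(0,0)\notin\mathcal H_\ell$ for every $\ell$.*

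*(a) In the first, the channel is noiseless. So no finite-letter Berger–Tung bound is tight for it.*

*(b) In the second, source–channel separation also fails, whatever distributed source code is used.*

In particular, instance (b) is out of reach of the source codes of [4, 6] followed by channel coding. The proof also excludes lossless transmission of the sources, or of fixed-length block functions of them, which is what [3] provides.

### Exact Gaussian results

Put
$$\sigma_\pm=1\pm\rho,\qquad \theta=\frac{\rho\sigma_-}{\sigma_+},\qquad s=\sqrt{(1+2P)\sigma_-},$$
$$s_0=\frac{1+\sqrt{1+4\theta}}2,\qquad s_1=\frac2{\sigma_+}.$$
Since $s_1^2-s_1>\theta=s_0^2-s_0$, we have $1<s_0<s_1$.

**Theorem 3.** *(i) If $s\le s_0$, then $D^*(P)=D_{\rm u}(P)$.*

*(ii) For every $P$,*
$$D^*(P)\ \ge\ \sqrt{\frac{1-\rho}{1+2P}}+\frac{\rho(1-\rho)}{2(1+\rho)(1+2P)},\tag{3}$$
*and equality holds whenever $s\ge s_1$.*

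The threshold of [9] is $s^2=1+\theta<s_0^2$, so (i) extends it for every $\rho$. In terms of $P$, with rounded values:

| $\rho$ | $D^*$ known from [9] | $D^*$ determined here |
|---|---|---|
| 0.5 | $P\le0.667$ | $P\le0.812$ and $P\ge1.278$ |
| 0.9 | $P\le4.737$ | $P\le4.963$ and $P\ge5.041$ |

For unequal distortions, let $E$ be a symmetric matrix with $0\prec E\preceq\Sigma$. Define
$$\nu=\frac{\det\Sigma}{\det E},\qquad B=\Sigma^{-1}(\Sigma-E)\Sigma^{-1},$$
$$\beta=\min_{\rho\le\lambda\le1/\rho}\Big(B_{12}+\frac{\lambda B_{11}+B_{22}/\lambda}2\Big),\qquad \Phi(E)=\nu(1-\rho\beta).$$

**Theorem 4.** *Every achievable $(P_1,P_2,D_1,D_2)$ satisfies*
$$P_1+P_2\ \ge\ \min\{\Phi(E):0\prec E\preceq\Sigma,\ E_{jj}\le D_j\}-1.\tag{4}$$
*There is $d_0(\rho)>0$ such that, for all $D_1,D_2\in(0,d_0]$, the right side is exactly the minimum total power.*

## 3. Proof of Theorem 1

Boldface denotes length-$\ell$ sequences. We use the following standard facts.

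**Lemma 1.** *Let $(\mathbf G,\mathbf T)$ be i.i.d. copies of $(G,T)$, with $G\in\mathbb F$. Let $M$ be an independent uniform $k\times\ell$ matrix over $\mathbb F$, with $k\log|\mathbb F|/\ell\to\tau$.*

*(a) If $\tau<H(G|T)$, then $M\mathbf G$ is asymptotically uniform and independent of $(M,\mathbf T)$, in total variation.*

*(b) If $\tau>H(G|T)$, then $\mathbf G$ can be recovered from $(M,\mathbf T,M\mathbf G)$ with vanishing error probability.*

*(c) $H(M\mathbf G|M,\mathbf T)/\ell\to\min\{\tau,H(G|T)\}$.*

Parts (a) and (b) are the leftover hash lemma and the Slepian–Wolf theorem for linear hashing. In (c) the upper bound is immediate. The lower bound follows by applying (a) to the first rows of $M$.

We build an inner code from one linear hash shared by both encoders, as in [5, 8], and then apply Theorem H to its blocks. The change of measure below is the random-binning method of [12].

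Condition (2) is equivalent to
$$H(V_A|V_{A^c},Y)+H(W|V,Y)-\min\{r,H(W|V_{A^c},Y)\}+\sum_{j\in A\setminus\{0\}}(r-h_j)^+<H(V_A|V_{A^c},S).\tag{5}$$
Choose $\delta>0$ with $4\delta$ smaller than all four gaps in (5).

**The ideal law.** Let $(\mathbf S,\mathbf V,\mathbf U_1,\mathbf U_2,\mathbf X_1,\mathbf X_2,\mathbf Y)$ be i.i.d. Put
$$k=\Big\lceil\frac{\ell(r+\delta)}{\log|\mathbb F|}\Big\rceil,\qquad k_j=\Big\lfloor\frac{\ell\min\{r,(h_j-\delta)^+\}}{\log|\mathbb F|}\Big\rfloor .$$
Let $M$ be as in Lemma 1. Split $M\mathbf U_j=(B_j,C_j)$, where $B_j$ consists of the first $k_j$ entries. The alphabet of $C_j$ has logarithmic size at most
$$\ell\big[(r-h_j)^++2\delta\big]+O(1).\tag{6}$$
Put $\Lambda=(B_1,C_1)+(B_2,C_2)$. Under this law $\Lambda=M\mathbf W$.

**The real law.** Keep the law of $(M,\mathbf S,\mathbf V)$, but let $B_1,B_2$ be uniform and independent of these variables and of each other. Encoder $j$ draws $\mathbf U_j$ from its ideal conditional law given $(M,\mathbf S_j,\mathbf V_0,\mathbf V_j,B_j)$, choosing arbitrarily where that law is undefined. Then $C_j$, $\Lambda$, $\mathbf X_j$ and $\mathbf Y$ are formed as before.

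Under the ideal law, $(\mathbf U_1,B_1)$ and $(\mathbf U_2,B_2)$ are independent given $(M,\mathbf S,\mathbf V)$. The conditional law of the $j$th pair depends only on $(M,\mathbf S_j,\mathbf V_0,\mathbf V_j)$. Hence the two laws agree conditionally on $(M,\mathbf S,\mathbf V,B_1,B_2)$. By Lemma 1(a), applied to each nonempty $B_j$, their total variation distance tends to zero.

It follows that conditional entropies of $\mathbf V_A$ differ by $o(\ell)$ between the two laws. We write $H'$ for entropy under the real law.

**The outer code.** Implement the draw of $\mathbf U_j$ by a finite random table $\Omega_j$ that holds one independent sample for each conditioning value. Then $Q=(M,B_1,B_2,\Omega_1,\Omega_2)$ is independent of $(\mathbf S,\mathbf V)$. In Theorem H for blocks, take
$$V_0'=(\mathbf V_0,Q),\qquad V_j'=(\mathbf V_j,C_j).$$
This choice is admissible because $C_j$ and $\mathbf X_j$ are functions of $(Q,\mathbf V_0,\mathbf V_j,\mathbf S_j)$. For the same reason,
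$$H'(V_A'|V_{A^c}',\mathbf S)=1_{\{0\in A\}}H'(Q)+\ell H(V_A|V_{A^c},S).\tag{7}$$
Since $(Q,C_1,C_2)$ determines $(M,\Lambda)$,
$$H'(V_A'|V_{A^c}',\mathbf Y)\le1_{\{0\in A\}}H'(Q)+\sum_{j\in A\setminus\{0\}}H'(C_j)+H'(\mathbf V_A|\mathbf V_{A^c},\mathbf Y,M,\Lambda).\tag{8}$$
Up to $o(\ell)$, the last term equals its ideal value. By the chain rule that value is
$$\ell H(V_A|V_{A^c},Y)+H(M\mathbf W|M,\mathbf V,\mathbf Y)-H(M\mathbf W|M,\mathbf V_{A^c},\mathbf Y).$$
By Lemma 1(c), (5) and (6), the right side of (8) is smaller than (7) for large $\ell$. This is condition (1) for the block variables.

Finally, $r+\delta>H(W|V,Y)$. By Lemma 1(b), a function of $(M,\Lambda,\mathbf V,\mathbf Y)$ recovers $\mathbf W$ with vanishing error probability under the ideal law, and hence under the real law. Applying $\hat s_j$ letter by letter gives distortion at most $D_j+o(1)$. Theorem H and closedness finish the proof. ∎

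## 4. Proof of Theorem 2

### The source

Take independent uniform variables
$$G\in\mathbb F_3,\qquad J\in\{1,2\},\qquad K_1,K_2,Z_1,Z_2\in\{0,1\}\subset\mathbb F_3.$$
Put $B=G+Z_J$ and
$$S_1=(G,K_1,Z_1,K_2,Z_2),\qquad S_2=(J,K_J,B).$$

A reconstruction of $S_1$ is a triple $(m,k,z)$. Its distortion is $0$ if $(k,z)=(K_m,Z_m)$ and $1$ otherwise. The measure $d_2$ is Hamming distortion on the pair $(J,K_J)$. Knowing $(J,K_J,Z_J)$ therefore gives zero distortion.

If $f(S_1)=g(S_2)$ almost surely, then $g(1,k_1,\gamma+z_1)=g(2,k_2,\gamma+z_2)$ for all arguments, so $g$ is constant. Thus the bipartite support graph is connected. Connectedness passes to products of independent sources, because walks can be padded to equal length. So blocks have no common part either.

**Lemma 2.** *For each $\ell$ there is $\eta>0$ with the following property. No law $p(q)p(\mathbf s)p(v_1|\mathbf s_1,q)p(v_2|\mathbf s_2,q)$ admits reconstructions from $(Q,V_1,V_2)$ with both distortions at most $\eta$ while*
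$$I(V_1;\mathbf S_1|\mathbf S_2,Q)\le\ell+\eta,\qquad I(V_1,V_2;\mathbf S|Q)\le4\ell+\eta.$$

*Proof.* The support lemma [13, Appendix C] bounds the alphabets of $V_1,V_2,Q$ in terms of $\ell$, preserving the source law, these two informations and the two minimal distortions. By compactness it suffices to exclude $\eta=0$.

Write $(K,Z)=(K_J,Z_J)$ and $(K',Z')=(K_{3-J},Z_{3-J})$. Then $J,K,B,Z,K',Z'$ are independent and uniform, and they determine $S$.

Condition on $Q=q$. Given $(V_1,V_2,\mathbf S_2)$, zero distortion reveals $Z$ at each position where the decoder names $m=J$. At every other position it reveals both $K'$ and $Z'$. Let $n_q$ be the expected number of positions of the second kind. Then
$$I(V_1;\mathbf S_1|\mathbf S_2)=I(V_1,V_2;\mathbf S_1|\mathbf S_2)\ge\ell+n_q.$$
So for every $q$ we have $n_q=0$ and this information equals $\ell$. Fix a $q$ with $I(V_1,V_2;\mathbf S)\le4\ell$.

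Now $\mathbf Z$ is a function of $(V_1,V_2)$, so $I(V_1;\mathbf Z|\mathbf S_2)=\ell$. Hence
$$I(V_1;\mathbf K',\mathbf Z'|\mathbf J,\mathbf G,\mathbf K,\mathbf Z)=0.$$
Taking $\mathbf J=(1,\dots,1)$ shows that $p(v_1|\mathbf s_1)$ does not depend on $(\mathbf k_2,\mathbf z_2)$. Taking $\mathbf J=(2,\dots,2)$ shows that it does not depend on $(\mathbf k_1,\mathbf z_1)$. So it equals $p(v_1|\mathbf g)$.

Fix $(v_2,\mathbf j,\mathbf k)$ and let $\mathcal B=\{\mathbf b:p(v_2|\mathbf j,\mathbf k,\mathbf b)>0\}$. We claim that the sets $\mathbf b-\{0,1\}^\ell$, for $\mathbf b\in\mathcal B$, are disjoint. Otherwise $\mathbf b-\mathbf z=\tilde{\mathbf b}-\tilde{\mathbf z}=\mathbf g$ with $\mathbf z\ne\tilde{\mathbf z}$. For any $v_1$ with $p(v_1|\mathbf g)>0$, the pair $(v_1,v_2)$ would then occur with two different values of $\mathbf Z$.

Thus $2^\ell|\mathcal B|\le3^\ell$, and the inequality is strict because $3^\ell$ is odd. It follows that
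$$H(\mathbf B|V_2,\mathbf J,\mathbf K)<\ell\log(3/2).$$
Since $(V_1,V_2)$ determines $(\mathbf J,\mathbf K)$, we get $I(V_1,V_2;\mathbf S_2)>3\ell$. Hence $I(V_1,V_2;\mathbf S)>4\ell$, a contradiction. ∎

In both applications of Theorem 1 below, $\Delta=0$ and $V_0$ is an independent switch that is "off" with probability $\varepsilon$. When it is off, $U_j=0$ and $V_j=X_j$ are independent uniform inputs. The distortions will be at most $\varepsilon$, so letting $\varepsilon\to0$ gives $(0,0)$.

### Instance (a)

Let $Y=(X_1,X_2)$, with $X_1\in\{0,1\}$ and $X_2\in\{0,1\}^3$.

*Achievability.* When the switch is on, use independent uniform inputs and
$$V_1=X_1,\quad V_2=(X_2,J,K_J),\quad U_1=-G,\quad U_2=B.$$
Then $W=Z_J$; this is Körner–Marton coding [5]. We have $h_j=0$ and $r=1-\varepsilon$. Conditions (2) read $1-\varepsilon<1$, $3(1-\varepsilon)<3$ and, twice, $4(1-\varepsilon)<4$.

*Hybrid coding fails.* In any $\ell$-letter hybrid scheme, $Q=V_0$ is independent of $\mathbf S$. Put $V_j^*=(V_j,\mathbf X_j)$. The reconstructions are functions of $(Q,V_1^*,V_2^*)$. By the weak form of (1),
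$$I(V_1^*;\mathbf S|V_2^*,Q)=H(\mathbf X_1|V_2^*,Q)+H(V_1|V_2,Q,\mathbf Y)-H(V_1|V_2,Q,\mathbf S)\le\ell,$$
$$I(V_1^*,V_2^*;\mathbf S|Q)=H(\mathbf Y|Q)+H(V_1,V_2|Q,\mathbf Y)-H(V_1,V_2|Q,\mathbf S)\le4\ell.$$
The first quantity is at least $I(V_1^*;\mathbf S_1|\mathbf S_2,Q)$. By Lemma 2, one of the distortions exceeds $\eta$.

### Instance (b)

Let $T=(T_1,T_2)$ be independent of $S$ and uniform on $\{(0,0),(0,1),(1,1)\}$. This is the source of the Cover–El Gamal–Salehi example, and its support graph is connected. Encoder $j$ also observes $T_j$, and $d_j=0$ now also requires reproducing $T_j$.

The channel is
$$Y=X_1+X_2+N\in\mathbb F_3^3,\qquad X_j\in\{0,1\}\times\mathbb F_3^2,$$
where $N$ has full support and $H(N)=\log(9/8)$. Every joint input law has $I(X_1,X_2;Y)\le\log24$. Since $H(N)<1$, the noise has an atom of mass above $1/2$, so its Fourier transform has no zero.

*Achievability.* When the switch is on, let $V_1,V_2$ be constant and let $\Xi_1,\Xi_2$ be independent and uniform on $\mathbb F_3^2$. Identify $\mathbb F_3^6$ additively with $\mathbb F_{3^6}$ and set
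$$X_j=(T_j,\Xi_j),\quad U_1=(\Xi_1,T_1,0,0,-G),\quad U_2=(\Xi_2,T_2,J,K_J,B).$$
Then $W$ determines $(T,J,K_J,Z_J)$, and $H(W)=\log9+\log24$. Also $X_1+X_2$ is uniform and is a function of $W$, so $I(W;Y)=\log24$.

Including the switch, $r=h_1=h_2=(1-\varepsilon)\log9$. So every left side of (2) is zero. Every right side is positive because of the off state.

*Separation fails.* The source is uniform on its support, and a given reconstruction pair is correct on at most $1/24$ of that support. So even a joint encoder needs rate $\log24$ for zero distortion.

The sum capacity equals $\log24$ only if some independent inputs make $Y$ uniform, and hence make $X_1+X_2$ uniform. In the first coordinate this requires
$$\prod_{j=1}^2\big(1-p_j+p_je^{2\pi i/3}\big)=0$$
for some $p_j\in[0,1]$, which is impossible. So the sum capacity is below $\log24$.

*Hybrid coding fails.* Fix $\ell$ and suppose a sequence of $\ell$-letter schemes has distortions tending to zero. A fixed output block $\mathbf y_0$ has probability at least $(\min p_N)^\ell$ under every input. So the reconstructions $\hat s_j(V,\mathbf y_0)$, which depend only on $V$, also have distortions tending to zero.

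The weak form of (1) gives $I(V_1,V_2;\mathbf S,\mathbf T|V_0)\le\ell\log24$. Put $Q=(V_0,\mathbf T)$, which is independent of $\mathbf S$. Fano's inequality for $\mathbf T$ and for $(\mathbf J,\mathbf K)$ gives
$$I(V_1,V_2;\mathbf S|Q)\le3\ell+o(1),\qquad I(V_1,V_2;\mathbf S_2|Q)\ge2\ell-o(1).$$
Hence $I(V_1;\mathbf S_1|\mathbf S_2,Q)\le\ell+o(1)$, contradicting Lemma 2.

The same argument applies to block functions $V_j$ of the sources that are sent losslessly, since then $H(V_1,V_2)\le\ell\log24$. ∎

## 5. The Gaussian converse

Conditioning on an auxiliary source is a known converse technique. Earlier evaluations for this problem use one that makes $S_1,S_2$ conditionally independent [2, 11]. We condition instead on a noiseless linear combination of the sources, and refine the maximal-correlation argument of [9].

Let $v_1,v_2\ge0$ with $v^{\mathsf T}\Sigma v=1$. Put
$$T=v^{\mathsf T}S,\qquad\alpha=\Sigma v,\qquad\xi=\frac{\rho}{2\alpha_1\alpha_2}.$$
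Then $\alpha_1\alpha_2=\rho+(1-\rho^2)v_1v_2\ge\rho$, so $0<\xi\le1/2$.

**Lemma 3.** *If $X_j^n=f_j(S_j^n)$ are centered and square integrable, then*
$$2\,\mathbb E\langle X_1^n,X_2^n\rangle\le\xi\,\mathbb E\big\|\mathbb E[X_1^n+X_2^n\mid T^n]\big\|^2.$$

*Proof.* It suffices to treat one output coordinate. Expand $f_j=\sum_{m\ne0}f_{j,m}H_m$ in the orthonormal Hermite basis on $\mathbb R^n$. The standard identities
$$\mathbb E[H_m(S_1^n)H_{m'}(S_2^n)]=\rho^{|m|}1_{\{m=m'\}},\qquad \mathbb E[H_m(S_j^n)|T^n]=\alpha_j^{|m|}H_m(T^n)$$
reduce the claim to one inequality for each $m$. With $k=|m|\ge1$, that inequality is
$$\xi(\alpha_1^kf_{1,m}+\alpha_2^kf_{2,m})^2\ge2\rho(\alpha_1\alpha_2)^{k-1}(f_{1,m}f_{2,m})^+\ge2\rho^kf_{1,m}f_{2,m}.\qquad∎$$

**Proof of (4).** Take any code of length $n$. We may center its inputs, since this does not increase the power. Let $E$ be the error covariance of $\mathbb E[S_i|Y^n]$, averaged over times $i$. Then $E\preceq\Sigma$, and $E_{jj}$ is at most the code's $j$th distortion. Put
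$$\omega=\tfrac1n\mathbb E\|Y^n\|^2,\qquad \omega_T=\tfrac1n\mathbb E\|Y^n-\mathbb E[Y^n|T^n]\|^2.$$
Lemma 3 gives $\omega\le1+P_1+P_2+\xi(\omega-\omega_T)$, that is,
$$(1-\xi)\omega+\xi\omega_T\le1+P_1+P_2.\tag{9}$$

Gaussian maximum entropy and concavity of $\log\det$ give
$$\tfrac n2\log\frac{\det\Sigma}{\det E}\le I(S^n;Y^n)\le\tfrac n2\log\omega.$$
So $E\succ0$ and $\omega\ge\nu$.

Next choose $T'=w^{\mathsf T}S$ with $\det(v,w)=1$. Then $\operatorname{Var}(T'|T)=\det\Sigma$. The error in estimating $T^n$ from $Y^n$ is a function of $(T^n,Y^n)$. Regressing the error of $T'$ on the error of $T$ leaves average variance $\det E/(v^{\mathsf T}Ev)$. Therefore
$$\tfrac n2\log(\nu\,v^{\mathsf T}Ev)\le I(T'^n;Y^n|T^n)=h(Y^n|T^n)-h(Z^n)\le\tfrac n2\log\omega_T.$$

Substitute both bounds into (9), and use $1-v^{\mathsf T}Ev=\alpha^{\mathsf T}B\alpha$. This yields
$$1+P_1+P_2\ge\nu\big[1-\xi(1-v^{\mathsf T}Ev)\big]=\nu\Big[1-\rho\,\frac{\alpha^{\mathsf T}B\alpha}{2\alpha_1\alpha_2}\Big].$$
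As $v$ varies, $\lambda=\alpha_1/\alpha_2$ covers $[\rho,1/\rho]$. Hence $1+P_1+P_2\ge\Phi(E)$.

The function $\Phi$ is continuous, and $\Phi\ge\nu/2$ because $\xi\le1/2$. So its sublevel sets are compact. The minimum in (4) is therefore attained, and the bound passes to limits of codes. ∎

**Lower bounds in Theorem 3.** Put $L=1+2P$. Let $D_\pm$ be the diagonal entries of $E$ in the basis $(1,\pm1)/\sqrt2$. Then
$$2D\ge D_++D_-,\qquad D_-\le\sigma_-,\qquad\det E\le D_+D_-.$$
Taking $\lambda=1$ in $\Phi$ gives
$$L\ge\frac{\sigma_-}{D_-}\Big(\frac1{D_+}+\frac\rho{\sigma_+}\Big).\tag{10}$$
Thus $LD_->\theta$ and $2D\ge f(D_-)$, where
$$f(z)=z+\frac{\sigma_-}{Lz-\theta}.$$
On $z>\theta/L$, this function decreases until $z=(s+\theta)/L$ and increases afterwards. Its minimum is $(2s+\theta)/L$, which gives (3).

If $s\le s_0$, then $\sigma_-=s^2/L\le(s+\theta)/L$. So $f(D_-)\ge f(\sigma_-)=2D_{\rm u}(P)$. This proves (i). ∎

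## 6. Gaussian achievability

We use the superposition scheme of [9], with different parameters at the two encoders even when the problem is symmetric.

Let $0\prec E\prec\Sigma$, and assume that $\lambda=\sqrt{B_{22}/B_{11}}$ lies in $[\rho,1/\rho]$. Then $\beta=B_{12}+\sqrt{B_{11}B_{22}}>0$. In this section, define a positive vector $\alpha$ by
$$\alpha_1/\alpha_2=\lambda,\qquad\alpha_1\alpha_2=\frac2{\nu\beta},$$
and put
$$c_j=1/\alpha_j,\qquad x=\tfrac\nu2E\Sigma^{-1}\alpha,\qquad F=E^{-1}-\Sigma^{-1}.$$
We have $\alpha_j(B\alpha)_j=\alpha_1\alpha_2\beta=2/\nu$, so $c=\frac\nu2B\alpha$. Consequently
$$Fx=c,\qquad\Sigma c+x=\tfrac\nu2\alpha.\tag{11}$$

**Lemma 4.** *Suppose that $\nu\le4c_j^2$ for $j=1,2$, and that some $a\in\mathbb R^2$ satisfies*
$$a^{\mathsf T}x=1,\qquad a_1a_2=F_{12},\qquad t_j:=F_{jj}-a_j^2\ge0.$$
*Then $(E_{11},E_{22})$ is achievable with total power $\Phi(E)-1$.*

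*Proof.* We have $F=\operatorname{diag}(t)+aa^{\mathsf T}$, so (11) gives
$$c_j=a_j+t_jx_j.\tag{12}$$
With independent standard normal variables $N_1,N_2$, take
$$V_j=\sqrt{t_j}S_j+N_j,\qquad X_j=a_jS_j+x_j\sqrt{t_j}V_j=c_jS_j+x_j\sqrt{t_j}N_j.$$

*Power.* By (11) and (12),
$$\operatorname{Var}Y=c^{\mathsf T}\Sigma c+x^{\mathsf T}(c-a)+1=c^{\mathsf T}(\Sigma c+x)=\nu.$$
The total power is $\nu-1-2\rho c_1c_2=\Phi(E)-1$.

*Distortion.* Observing $(V_1,V_2,Y)$ is equivalent to observing $(V_1,V_2,a^{\mathsf T}S+Z)$. The error covariance is therefore $(\Sigma^{-1}+F)^{-1}=E$.

*Rates.* First,
$$I(V_1,V_2;Y)-I(V_1,V_2;S)=I(S,V_1,V_2;Y)-I(S;V_1,V_2,Y)=0,$$
since both terms on the right equal $\frac12\log\nu$. Next, (11) gives $\operatorname{Cov}(V_j,Y)=\sqrt{t_j}\,\nu/(2c_j)$. Hence
$$\operatorname{Var}(V_j|Y)=1+t_j\Big(1-\frac{\nu}{4c_j^2}\Big)\ge1=\operatorname{Var}(V_j|S).$$
So $I(V_j;Y)\le I(V_j;S)$. Subtracting this from the first identity shows that all of (1) holds with weak inequalities.

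To make them strict, add a switch $V_0$ as in Section 4. With probability $\varepsilon$ it selects independent inputs $V_j=X_j\sim N(0,1)$ and the estimate $0$. Powers and distortions change by $O(\varepsilon)$.

*Discretization.* Theorem H extends to this setting by the standard argument noted in [1, 2], which we recall. Quantize $S_j$ toward zero to finitely many levels. Form $V_j$ from the quantized source and quantize it. Form $X_j$ from these quantized variables, and quantize $Y$. As the quantizers refine, all variables converge in $L^2$.

With all terms conditioned on $V_0$, condition (1) reads
$$I(V_j;S_j)<I(V_j;V_{3-j},Y),\qquad \sum_jI(V_j;S_j)<I(V_1,V_2;Y)+I(V_1;V_2).$$
The left sides are at most their Gaussian values, by the capacity formula for a Gaussian channel. The right sides are lower semicontinuous. So the strict inequalities persist.

In the hybrid code, $(S_j^n,V_0^n,V_j^n)$ is jointly typical with probability tending to one, so the expected powers converge to their single-letter values. The triangle inequality in $L^2$ transfers the distortion bounds to the unquantized source. Time sharing among finitely many codebooks meets all four constraints at once. A vanishing fraction of silent time removes any vanishing excess power. ∎

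**Equality in Theorem 3(ii).** Let $s\ge s_1$ and put $u=s^2/(s+\theta)$. Then $u>1$, because $s>s_0$. Take $E$ with eigenvectors $(1,\pm1)$ and eigenvalues
$$D_+=\sigma_-/s,\qquad D_-=\sigma_-/u.$$
Then $E\prec\Sigma$ and $\lambda=1$. The value $\Phi(E)$ is the right side of (10), which equals $L$. Both diagonal entries of $E$ equal the right side of (3).

The vectors $c$ and $x$ each have equal entries, which we also call $c$ and $x$. From (11) and $\nu=\sigma_+u/D_+$ we obtain
$$2cx=u,\qquad\nu=u+2c^2\sigma_+,\qquad L=u+2c^2,\qquad F_{12}=\frac{c^2}u-\frac{u-1}{2\sigma_-}.$$

In particular, $2c^2\sigma_-=u(s+\theta-\sigma_-)$. Since $s_1=1+\sigma_--\theta$, the last factor is at least $1$. Since $2\theta\le\sigma_-$, it is at most $s-\theta\le u$. Thus
$$u\le2c^2\sigma_-\le u^2.\tag{13}$$
The first inequality gives $\nu\le4c^2$.

Let $a_1,a_2$ be the roots of $g(z)=z^2-(2c/u)z+F_{12}$. By (13),
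$$g(c/u)=-\frac{(u-1)(u^2-2c^2\sigma_-)}{2\sigma_-u^2}\le0,\qquad g(c)=\frac{(u-1)(2c^2\sigma_--u)}{2\sigma_-u}\ge0.$$
The vertex of $g$ is at $c/u<c$, so the roots are real and at most $c$. They satisfy $(a_1+a_2)x=1$ and $a_1a_2=F_{12}$. These two relations imply (12), so $t_j=(c-a_j)/x\ge0$.

Lemma 4 now gives the required distortion with total power $2P$. Exchanging the roles of the encoders for half of the time gives power $P$ to each. ∎

**Equality in Theorem 4.** Let $E$ attain the minimum in (4). All limits below are taken as $\max(D_1,D_2)\to0$, with no restriction on $D_1/D_2$.

We have $E\to0$ and $B\to\Sigma^{-1}$. So eventually $E\prec\Sigma$, while $\lambda\to1$ and $\beta\to1/\sigma_+$. Near $E=0$ the function $\beta$ is smooth, and $\partial\beta/\partial E_{12}\to-1/\sigma_+^2$.

The off-diagonal entry of $E$ can be varied in both directions, so $\partial\log\Phi/\partial E_{12}=0$. This gives
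$$(E^{-1})_{12}=-\frac{\rho\,\partial\beta/\partial E_{12}}{2(1-\rho\beta)}\longrightarrow\frac{\rho}{2\sigma_+}.$$
Hence $E_{12}=O(E_{11}E_{22})$. The definitions then give $x_j>0$ and
$$F_{12}\to\frac{\rho(3-\rho)}{2\sigma_+\sigma_-},\qquad F_{jj}\sim\frac1{E_{jj}},\qquad \nu\sim\frac{\sigma_+\sigma_-}{E_{11}E_{22}},$$
$$\alpha_j^2\sim\frac{2\sigma_+}\nu,\qquad x_j^2\sim\frac{\nu E_{jj}^2}{2\sigma_+}.$$
It follows that
$$\frac\nu{4c_j^2}\to\frac{\sigma_+}2<1,\qquad 4x_1x_2F_{12}\to1-\frac{\sigma_-^2}{\sigma_+}\in(0,1).$$

So $z^2-z+x_1x_2F_{12}$ eventually has roots $y_1,y_2\in(0,1)$. Put $a_j=y_j/x_j$. Then $a^{\mathsf T}x=1$ and $a_1a_2=F_{12}$. Also
$$\frac{a_1^2}{F_{11}}\le\frac1{x_1^2F_{11}}\sim\frac{2E_{22}}{\sigma_-}\to0,$$
and likewise for $j=2$. All hypotheses of Lemma 4 therefore hold once $\max(D_1,D_2)$ is small enough. ∎

## 7. What remains open

The exact value of $D^*(P)$ for $s_0<s<s_1$ is not determined here, although (3) holds there. The full Gaussian region under unequal individual power constraints also remains open. Theorem 1 is not claimed to be optimal in general, or to contain the bounds of [3, 4] on every instance.

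## References

1. P. Minero, S. H. Lim, Y.-H. Kim, *Hybrid coding: An interface for joint source–channel coding and network communication*, arXiv:1306.0530.
2. L. Yu, H. Li, C. W. Chen, *Distortion bounds for transmitting correlated sources with common part over MAC*, arXiv:1607.01345.
3. A. Padakandla, *Communicating correlated sources over MAC and interference channels*, Parts I (arXiv:1601.07091) and II.
4. F. Shirani, S. S. Pradhan, *A new achievable rate-distortion region for distributed source coding*, IEEE Trans. Inf. Theory, 2021.
5. J. Körner, K. Marton, *How to encode the modulo-two sum of binary sources*, IEEE Trans. Inf. Theory, 1979.
6. D. Krithivasan, S. S. Pradhan, *Distributed source coding using Abelian group codes*, arXiv:0808.2659.
7. B. Nazer, M. Gastpar, *Computation over multiple-access channels*, IEEE Trans. Inf. Theory, 2007.
8. A. Padakandla, S. S. Pradhan, *Computing sum of sources over an arbitrary multiple access channel*, ISIT 2013.
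9. A. Lapidoth, S. Tinguely, *Sending a bivariate Gaussian over a Gaussian MAC*, IEEE Trans. Inf. Theory, 2010; arXiv:0901.3314.
10. A. Lapidoth, S. Saeedi Bidokhti, M. Wigger, *Dependence balance in multiple access channels with correlated sources*, ISIT 2017.
11. B. Güler, D. Gündüz, A. Yener, *Lossy coding of correlated sources over a multiple access channel: Necessary conditions and separation results*, arXiv:1612.05225.
12. M. H. Yassaee, M. R. Aref, A. Gohari, *Achievability proof via output statistics of random binning*, IEEE Trans. Inf. Theory, 2014.
13. A. El Gamal, Y.-H. Kim, *Network Information Theory*, Cambridge University Press, 2011.
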